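\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BT}{\mathbb T}
\newcommand{\FS}{\mathfrak S}
\newcommand{\ot}{\otimes}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\tperm}{\operatorname{perm}}

\begin{document}

\title[A short proof that $\tperm_3$ has border rank $16$]{Koszul flattenings force symmetry: a short proof that $\tperm_3$ has border rank $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Border rank, Coppersmith-Winograd tensor, Koszul flattening, Border apolarity}

\begin{abstract}
Conner, Huang and Landsberg proved that the Kronecker square of the small $q=2$ Coppersmith-Winograd tensor, which is the $3\times 3$ permanent in $\BC^9\ot\BC^9\ot\BC^9$, has border rank $16$. We give a short, self-contained proof that can be checked by hand. After one variable is removed, a Koszul flattening shows that a border rank $15$ decomposition would produce a space of \emph{symmetric} matrices. The torus-fixed spaces of this kind involve no parameters, and one count rules them all out.
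\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of a border rank lower bound that arises in the study of the exponent $\omega$ of matrix multiplication.

A tensor in $V_1\ot V_2\ot V_3$, with the $V_i$ complex vector spaces, has \emph{rank} at most $r$ if it is a sum of $r$ tensors $v_1\ot v_2\ot v_3$. The \emph{border rank} $\ur(T)$ is the least $r$ for which $T$ is a limit of tensors of rank at most $r$. The \emph{Kronecker power} $T^{\boxtimes k}$ is $T^{\ot k}$, viewed in the three-factor space $V_1^{\ot k}\ot V_2^{\ot k}\ot V_3^{\ot k}$.

The small Coppersmith-Winograd tensor $T_{cw,2}$ is the symmetric tensor of the cubic $y_0(y_1^2+y_2^2)$. This cubic is a product of three independent linear forms, so in a suitable basis
\[
T_{cw,2}=\sum_{\sigma\in\FS_3}x_{\sigma(1)}\ot x_{\sigma(2)}\ot x_{\sigma(3)},
\qquad
T_{cw,2}^{\boxtimes 2}=\sum_{\sigma,\tau\in\FS_3}x_{\sigma(1)\tau(1)}\ot x_{\sigma(2)\tau(2)}\ot x_{\sigma(3)\tau(3)},
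\]
where $x_{ij}=x_i\ot x_j$. As noted in \cite{CGLV}, the square is the symmetric tensor $\tperm_3$ of the permanent of $(x_{ij})$. Interest in these powers comes from the inequality $\omega\le\log_2\bigl(\frac4{27}\ur(T_{cw,2}^{\boxtimes k})^{3/k}\bigr)$ of \cite{CW}, which would give $\omega=2$ if $\ur(T_{cw,2}^{\boxtimes k})^{1/k}$ tended to $3$.

\subsection{Main result}

We give a new proof of the following theorem.

\begin{theorem}[Conner, Huang, Landsberg \cite{CHuL}]\label{main}
$\ur(T_{cw,2}^{\boxtimes 2})=16$.
\end{theorem}

The proof in \cite{CHuL} uses border apolarity to examine the torus-fixed $15$-dimensional spaces of $9\times9$ matrices that contain the nine slices of $\tperm_3$. The difficulty is that, modulo the slices, weights occur with multiplicity two and three, so the candidates move in continuous families. These are handled there with a flag condition, the classification of tensors of border rank three, an enumeration of ``mixed'' relations, and Cartan's test.

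Our observation is that only symmetric matrices need to be considered. Modulo the slices, every weight of a symmetric matrix has multiplicity one. A candidate is then just a choice of six submatrices of a $3\times 3$ matrix, and none of the four tools above is needed. The proof, in \S\ref{permsect}, contains two calculations: one with nine equations in an exterior algebra on five generators (Lemma \ref{kernel}), and a count of incidences among the six submatrices (Lemma \ref{count}).

\subsection{Previous bounds and techniques}

\begin{itemize}
\item $\ur(T_{cw,2}^{\boxtimes 2})\ge 12$, by border substitution \cite{BL}.
\item $\ur(T_{cw,2}^{\boxtimes 2})\ge 15$, by Koszul flattenings \cite{CGLV}.
\item $\ur(T_{cw,2}^{\boxtimes 2})=16$, by border apolarity and the flag condition \cite{CHuL}.
\end{itemize}

The tools in \S\ref{limitsect} are known, and we prove the cases we use. Border substitution is from \cite{BL,LM2}, and \cite{LM2} combines it with the Koszul flattenings of \cite{LO}. The reduction to fixed limit spaces is from \cite{LM1,BB}. Proposition \ref{tests}(i) is the $(120)$-test of border apolarity \cite{BB,CHaL}. Imposing border rank conditions on the limit space itself, as in Proposition \ref{tests}(ii), is also the idea behind the flag condition of \cite{CHuL}. A different comparison of symmetric and non-symmetric border apolarity, aimed at tensors of minimal border rank, appears in \cite{MV}. What we add is the use of a Koszul flattening to force symmetry, and the count that follows it.

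\subsection{Definitions/Notation}\label{defs}

Let $V=\BC^9$ have basis $x_p$, where $p=ij$ runs over the positions of a $3\times 3$ matrix. We regard $S^kV$ as the forms of degree $k$ in the $x_p$ and write $\partial_p=\partial/\partial x_p$. Angle brackets denote linear span. Put $V'=V/\langle x_{33}\rangle$, with quotient map $v\mapsto\bar v$. On $V'\ot S^kV$ the operators $\partial_p$ act on the second factor.

Write $T=T_{cw,2}^{\boxtimes2}\in V\ot V\ot V$ and let $T'$ be its image in $V'\ot V\ot V$. The \emph{slices} of a tensor are its contractions with linear forms on the third factor. The slices of $T'$ form the space
\begin{equation}\label{E0}
E_0=\langle\, \bar x_{ij}\ot x_{kl}+\bar x_{kl}\ot x_{ij}+\bar x_{il}\ot x_{kj}+\bar x_{kj}\ot x_{il}\mid i<k,\ j<l\,\rangle\subset V'\ot V.
\end{equation}

The torus $\BT=(\BC^*)^3\times(\BC^*)^3$ acts by $x_{ij}\mapsto s_it_jx_{ij}$. It preserves $T$ up to scale, as do permutations of rows and of columns.

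Limits and closures are Euclidean. If $U$ is a representation of $\BT$, every nonempty closed $\BT$-stable subset of $\BP U$ contains a fixed point: take the limit of any of its points under a one-parameter subgroup that separates the weights of $U$. By the Pl\"ucker embedding, the same holds in Grassmannians.

\section{Limit spaces and two tests}\label{limitsect}

Call a $14$-dimensional subspace of $V'\ot V$ a \emph{limit space} if it is a limit, in the Grassmannian, of subspaces spanned by rank one elements.

\begin{proposition}\label{exists}
If $\ur(T)\le15$, then there is a $\BT$-fixed limit space containing $E_0$.
\end{proposition}

\begin{proof}
We first show $\ur(T')\le14$. Fix a Hermitian inner product on $V$. For $[u]\in\BP V$, let $\rho_u$ be the orthogonal projection with kernel $\langle u\rangle$, applied to the first factor. The set
\[
Y=\{[u]\in\BP V\mid \ur(\rho_uT)\le14\}
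\]
is closed. Since $\rho_uT$ is isomorphic to the image of $T$ in $(V/\langle u\rangle)\ot V\ot V$, the set $Y$ is stable under $\BT$ and under row and column permutations.

Write $T=\lim T_n$, with $T_n$ nonzero of rank at most $15$, and let $u_n\neq0$ be the first factor of one of its summands. After passing to a subsequence, $[u_n]$ converges to some $[u]$. The tensors $\rho_{u_n}T_n$ have rank at most $14$ and tend to $\rho_uT$, so $Y$ is nonempty. It therefore contains a $\BT$-fixed point. The $x_p$ have distinct weights, so this point is some $[x_p]$, and permuting gives $[x_{33}]\in Y$.

Thus $T'$ is a limit of tensors of rank at most $14$. The slices of each of these lie in a $14$-dimensional space spanned by rank one elements. By compactness of the Grassmannian, some limit space contains $E_0$. The set of all limit spaces containing $E_0$ is closed and $\BT$-stable, so it has a fixed point.
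\end{proof}

The \emph{prolongation} of a subspace $E\subset V'\ot V$ is
\[
E^{(1)}=\{\phi\in V'\ot S^2V\mid \partial_p\phi\in E\text{ for all }p\}.
\]
Next let $W=\BC^5$. Given linear maps $\pi:V'\to W$ and $\theta:V\to\Lambda^2W$, define
\[
\pi\wedge\theta:V'\ot V\to\Lambda^3W,\qquad u\ot v\mapsto \pi(u)\wedge\theta(v),
\]
and set
\[
K_\pi(E)=\{\theta\in\operatorname{Hom}(V,\Lambda^2W)\mid \pi\wedge\theta\text{ vanishes on }E\}.
\]
This is the kernel of a Koszul flattening of the tensor whose space of slices is $E$.

\begin{proposition}\label{tests}
Every limit space $E$ satisfies
\begin{enumerate}
\item[(i)] $\dim E^{(1)}\ge14$;
\item[(ii)] $\dim K_\pi(E)\ge 6$ for every $\pi:V'\to W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Locally on the Grassmannian, both spaces are kernels of matrices that depend continuously on $E$, so their dimensions cannot drop in a limit. We may therefore assume that $E$ has a basis $u_s\ot v_s$, $1\le s\le 14$.

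The elements $u_s\ot v_s^2$ lie in $E^{(1)}$. They are independent, because a general directional derivative sends them to nonzero multiples of the $u_s\ot v_s$. This gives (i).

Since $\dim(\pi(u_s)\wedge\Lambda^2W)\le\binom42=6$, each equation $\pi(u_s)\wedge\theta(v_s)=0$ imposes at most six linear conditions on $\theta$. Hence $\dim K_\pi(E)\ge 9\cdot10-14\cdot6=6$.
\end{proof}

\section{The border rank of $\tperm_3$}\label{permsect}

\begin{proof}[Proof of Theorem \ref{main}]
For the upper bound, take the Kronecker square of
\[
T_{cw,2}=\frac14\sum_{\epsilon,\eta=\pm1}\epsilon\eta\,(x_1+\epsilon x_2+\eta x_3)^{\ot3}.
\]
For the lower bound, suppose $\ur(T)\le15$, and let $E\supset E_0$ be the $\BT$-fixed limit space of Proposition \ref{exists}.

\emph{The elements of $E$ are symmetric.}
Let $\mu:V'\ot V\to\Lambda^2V'$ be the skew-symmetrization $u\ot v\mapsto u\wedge\bar v$. By \eqref{E0}, $\mu(E_0)=0$. We claim that $\mu(E)=0$.

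Suppose $m\in E$ has $\mu(m)\neq0$. The two conditions
\[
\xi:=(\Lambda^2\pi)(\mu(m))\ne0,\qquad \dim K_\pi(E_0)\le 8
\]
are Zariski open in $\pi\in\operatorname{Hom}(V',W)$. The first holds for some $\pi$, and so does the second, by Lemma \ref{kernel} below. Choose $\pi$ satisfying both. For $\lambda\in W$ put $\theta_\lambda(v)=\pi(\bar v)\wedge\lambda$. Then
\[
(\pi\wedge\theta_\lambda)(n)=(\Lambda^2\pi)(\mu(n))\wedge\lambda\qquad\text{for all }n\in V'\ot V.
\]
So $\theta_\lambda\in K_\pi(E_0)$, and the image of the linear map
\[
K_\pi(E_0)\to\Lambda^3W,\qquad\theta\mapsto(\pi\wedge\theta)(m),
\]
contains $\xi\wedge W$. The vectors whose wedge product with a nonzero $2$-form vanishes span at most a plane, so $\dim(\xi\wedge W)\ge3$. The kernel of the map contains $K_\pi(E)$. Thus $\dim K_\pi(E)\le8-3=5$, contrary to Proposition \ref{tests}(ii). This proves the claim.

\emph{Passage to quadrics.}
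Consider the $\BT$-equivariant maps
\[
\nabla:S^kV\to V'\ot S^{k-1}V,\qquad \nabla g=\sum_{p\ne33}\bar x_p\ot\partial_pg.
\]
They commute with all nine $\partial_r$ and have kernel $\langle x_{33}^k\rangle$. By the Poincar\'e lemma for polynomials, with $x_{33}$ as a parameter, $\phi=\sum_{p\neq33}\bar x_p\ot\phi_p$ is in the image of $\nabla$ if and only if
\begin{equation}\label{closed}
\partial_q\phi_p-\partial_p\phi_q=0\qquad\text{for all }p,q\ne33.
\end{equation}
For $k=2$ this says $\mu(\phi)=0$, so it holds on $E$. Hence $F:=\nabla^{-1}(E)\subset S^2V$ is a $\BT$-fixed space of dimension $15$. It contains $x_{33}^2$, and by \eqref{E0} it contains the nine $2\times2$ permanents $x_{ij}x_{kl}+x_{il}x_{kj}$. Let
\[
F^{(1)}=\{g\in S^3V\mid\partial_pg\in F\text{ for all }p\}.
\]
Take $\phi\in E^{(1)}$. Every $\partial_r\phi$ satisfies \eqref{closed}, so the linear forms $\partial_q\phi_p-\partial_p\phi_q$ have all their partial derivatives zero, and they vanish. Thus $\phi=\nabla g$ for a cubic $g$. Moreover $g\in F^{(1)}$, because $\nabla\partial_rg=\partial_r\phi\in E$. So $\nabla(F^{(1)})\supseteq E^{(1)}$. Since $x_{33}^3\in F^{(1)}$ is in the kernel of $\nabla$, Proposition \ref{tests}(i) gives $\dim F^{(1)}\ge15$. This contradicts Lemma \ref{count} below.
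\end{proof}

\begin{lemma}\label{kernel}
There is a linear map $\pi:V'\to W$ with $\dim K_\pi(E_0)\le8$.
\end{lemma}

\begin{lemma}\label{count}
Let $F\subset S^2V$ be a $\BT$-fixed space of dimension $15$ containing $x_{33}^2$ and the nine $2\times2$ permanents. Then $\dim F^{(1)}\le14$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{kernel}]
Let $a,b,c,d,e$ be a basis of $W$, and write wedge products as juxtaposition. Define $\pi$, and name the values of an unknown $\theta:V\to\Lambda^2W$, by
\[
(\pi(\bar x_{ij}))=\begin{pmatrix}e&b&a\\ d&e&b\\ c&d&0\end{pmatrix},
\qquad
(\theta(x_{ij}))=\begin{pmatrix}P&Q&A\\ R&S&B\\ C&D&Z\end{pmatrix}.
\]
By \eqref{E0}, $K_\pi(E_0)$ is defined by one equation for each $2\times2$ submatrix:
\[
\begin{array}{ll@{\qquad\qquad}ll}
(1)& eZ+aC+cA=0, & (5)& eD+bC+dP+cQ=0,\\
(2)& bZ+aD+dA=0, & (6)& dD+eC+dR+cS=0,\\
(3)& dZ+bC+cB=0, & (7)& eB+dA+bP+aR=0,\\
(4)& eZ+bD+dB=0, & (8)& bB+eA+bQ+aS=0,\\
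   &             & (9)& eS+eP+bR+dQ=0.
\end{array}
\]
We bound the solution space in three steps, which contribute $2+5+1$ dimensions. Note that a monomial annihilates a form exactly when it shares a letter with every monomial of that form.

\emph{Step 1: $Z\in\langle ab,cd\rangle$.}
Multiplying (1), (2), (3), (4) by $ac,ad,bc,bd$ respectively shows that $ace$, $abd$, $bcd$, $bde$ annihilate $Z$. Four more combinations give
\begin{align*}
bd\,(2)+ad\,(4)&:\quad ade\,Z=0, & ad\,(1)+ac\,(2)&:\quad (ade-abc)Z=0,\\
bd\,(3)+bc\,(4)&:\quad bce\,Z=0, & bc\,(1)+ac\,(3)&:\quad (bce+acd)Z=0.
\end{align*}
So every monomial of degree three other than $cde$ and $abe$ annihilates $Z$, as required.

\emph{Step 2: if $Z=0$, then $(A,B,C,D)=(a\lambda,b\lambda,c\lambda,d\lambda)$ for some $\lambda\in W$.}
Equations (1) and (2) give $acA=adA=0$, so $A\in aW+\langle cd\rangle$. In the same way, (1)--(4) give
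\[
B\in bW+\langle cd\rangle,\qquad C\in cW+\langle ab\rangle,\qquad D\in dW+\langle ab\rangle.
\]
Now multiplying (5), (6) by $cd$ and (7), (8) by $ab$ yields $cdeD=cdeC=abeB=abeA=0$. Therefore $(A,B,C,D)=(a\lambda_a,b\lambda_b,c\lambda_c,d\lambda_d)$ for some vectors $\lambda_u\in W$.

Equations (1)--(4) now say that $\lambda_u-\lambda_w\in\langle u,w\rangle$ whenever $u,w$ are adjacent in the four-cycle $a,c,b,d$. So the four vectors have the same $e$-coordinate. For $u\in\{a,b,c,d\}$, the three vectors $\lambda_w$ with $w\ne u$ have the same $u$-coordinate, since the cycle stays connected when $u$ is removed. The $u$-coordinate of $\lambda_u$ does not affect $u\lambda_u$, so we may take all four vectors equal.

\emph{Step 3: the solutions with $Z=A=B=C=D=0$ span at most a line.}
By (5)--(8), each of $P,Q,R,S$ is annihilated by $ab$ and by $cd$, so lies in $\langle ac,ad,bc,bd\rangle$. The terms $e(S+P)$, $bR$, $dQ$ of (9) then involve disjoint sets of monomials. Hence $S=-P$ and $bR=dQ=0$. Using this, the combinations $b\,(6)$, $d\,(8)$ and $b\,(5)+c\,(8)$ give
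\[
bcP=adP=(bd+ac)P=0,
\]
so $P\in\langle ac-bd\rangle$. Finally, if $P=0$, then $S=0$, $cQ=dQ=0$ and $aR=bR=0$. For $Q,R\in\langle ac,ad,bc,bd\rangle$ this forces $Q=R=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
A \emph{line} will mean a row or a column. Call a position a \emph{vertex}, a pair of positions in a line an \emph{edge}, and the four positions of a $2\times2$ submatrix a \emph{face}. These \emph{cells} index the weight spaces of $S^2V$, which are respectively
\[
\langle x_p^2\rangle,\qquad\langle x_px_q\rangle,\qquad\langle x_{ij}x_{kl},\,x_{il}x_{kj}\rangle.
\]
Modulo the permanents, each has dimension one. So $F$ is spanned by the nine permanents and the weight spaces of six cells, which we call \emph{marked}.

Let $v,e,f$ be the numbers of marked vertices, edges and faces, so $v+e+f=6$ and $v\ge1$. Let $I$ be the number of pairs consisting of a marked vertex and a marked edge or face containing it. Let $J$ be the number of unordered pairs of marked edges that meet. We claim that
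\begin{equation}\label{bound}
\dim F^{(1)}\le v+I+J+e\lfloor f/2\rfloor+\max(1,f-1).
\end{equation}

The space $F^{(1)}$ is the sum of its weight spaces. The weight of a cubic monomial is given by its multisets of row indices and of column indices. Up to permuting rows and columns and transposing, the following list therefore covers all weights.

(a) The cubic $x_{11}^3$ is in $F^{(1)}$ only if the vertex $11$ is marked. These weights contribute at most $v$.

(b) The cubic $x_{11}^2x_{12}$ is in $F^{(1)}$ only if the vertex $11$ and the edge $\{11,12\}$ are marked. These weights contribute at most the number of vertex-edge pairs counted by $I$.

(c) Suppose $\alpha x_{11}^2x_{22}+\beta x_{11}x_{12}x_{21}\in F^{(1)}$. If $\beta\ne0$, the edges $\{11,12\}$ and $\{11,21\}$ are marked. If $\beta=0$ and $\alpha\neq0$, the vertex $11$ and the face $\{11,12,21,22\}$ are marked. So these weights contribute at most the number of perpendicular pairs counted by $J$, plus the number of vertex-face pairs counted by $I$.

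(d) Three weights belong to each line $L$. Say $L$ is the first row and has $e_L$ marked edges. The first weight is that of $x_{11}x_{12}x_{13}$, which is in $F^{(1)}$ only if $e_L=3$. The other two are those of
\[
g=\alpha_1x_{i1}x_{12}x_{13}+\alpha_2x_{11}x_{i2}x_{13}+\alpha_3x_{11}x_{12}x_{i3},\qquad i=2,3.
\]
Suppose $g\in F^{(1)}$, and let $\{j,k,l\}=\{1,2,3\}$. From $\partial_{ij}g\in F$ we get $\alpha_j=0$ unless the edge $\{1k,1l\}$ is marked, so this weight contributes at most $e_L$. From $\partial_{1j}g\in F$ we get $\alpha_k=\alpha_l$ unless the face in rows $1,i$ and columns $k,l$ is marked. If at most one face in rows $1,i$ is marked, the three coefficients are therefore equal, and the contribution is at most one if $e_L=3$ and zero otherwise. Two or more faces in rows $1,i$ are marked for at most $\lfloor f/2\rfloor$ values of $i$.

Since $\binom32=3$, the three weights together contribute at most $\binom{e_L}2+e_L\lfloor f/2\rfloor$. Summing over $L$ gives the number of collinear pairs counted by $J$, plus $e\lfloor f/2\rfloor$.

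(e) Suppose $\sum_{\sigma\in\FS_3}\alpha_\sigma x_{1\sigma(1)}x_{2\sigma(2)}x_{3\sigma(3)}\in F^{(1)}$. The two permutations with $\sigma(i)=j$ have equal coefficients unless the face complementary to $ij$ is marked. These nine pairs of permutations form the complete bipartite graph $K_{3,3}$ on the even and odd permutations. The contribution is at most the number of components left after $f$ edges of this graph are deleted. The graph stays connected after any two deletions, and each further deletion adds at most one component. So the contribution is at most $\max(1,f-1)$.

Adding (a)--(e) proves \eqref{bound}. It remains to see that its right side is at most $14$.

Suppose $f\ge1$. We have $I\le v(6-v)$, $J\le\binom e2$, $\lfloor f/2\rfloor\le f-1$ and $\max(1,f-1)\le1+\binom{f-1}2$. Since $\binom e2+e(f-1)+\binom{f-1}2=\binom{5-v}2$, we obtain
\[
\dim F^{(1)}\le 1+v+v(6-v)+\binom{5-v}2=14-\frac{(v-2)(v-3)}2\le14.
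\]

Suppose $f=0$, so that \eqref{bound} reads $\dim F^{(1)}\le1+v+I+J$ with $v+e=6$.
\begin{itemize}
\item If $v\ge3$, then $e\le 3$, $I\le2e$ and $J\le3$. The bound is at most $10+e\le13$.
\item If $v=2$, at most one of the four marked edges contains both marked vertices. So $I\le5$ and $J\le6$, and the bound is at most $14$.
\item If $v=1$, one of the five marked edges misses the marked vertex, since a vertex lies on only four edges. This edge meets at most two of the $I$ marked edges through that vertex. So $J\le\binom52-(I-2)$, and the bound is at most $14$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
Removing $x_{33}$ is what makes the Koszul flattening useful. For a $15$-dimensional space in $V\ot V$, the estimate in Proposition \ref{tests}(ii) would be $90-15\cdot6=0$ and would say nothing.
\end{remark}

\begin{remark}
The obstruction in Lemma \ref{count} disappears with seven marked cells, in agreement with the upper bound. Mark the vertex $33$ and the six edges in the third row and third column, so that $\dim F=16$. The weights (a)--(e) then contribute $1,4,4,6,1$, and $\dim F^{(1)}=16$.
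\end{remark}

\end{document}
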